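\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\oF}{\overline F}
\newcommand{\uF}{\underline F}
\newcommand{\V}{\mathcal V_N^K}

\title{Large deviations for the largest eigenvalue\\
of sub-Gaussian matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Augeri, Guionnet and Husson on the
largest eigenvalue of sub-Gaussian Wigner matrices. A pointwise inequality
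reduces the annealed integral at the center of the problem to a maximum over one
real parameter, so that no variational problem over measures is needed. When
the sub-Gaussian constant is not determined by the tails of the entries, the
proof also removes their uniqueness and non-degeneracy hypotheses.
\end{abstract}

\section{Introduction}

The eigenvalues of a large Wigner matrix follow the semicircle law \cite{Wig},
and the largest one converges to the edge of its support when the entries have
four moments \cite{FK,BY}. The probability of any other behavior is much more
sensitive to the law of the entries. For Gaussian ensembles it can be read from
the joint density of the eigenvalues \cite{BG,BDG}. For heavier tails it is
governed by a few large entries \cite{BC,Aug}. Guionnet and Husson \cite{GH}
introduced a tilt by spherical integrals and showed that the largest eigenvalue
has the Gaussian rate function when the Laplace transform of the entries is
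dominated by the Gaussian one.

Augeri, Guionnet and Husson \cite{AGH} showed that this universality fails for
other sub-Gaussian laws. Most of their proof is spent on the expectation of the
spherical integral. Using a uniform version of Varadhan's lemma, they express it
through a variational problem over a probability measure and two families of
real parameters of growing size. They then solve this problem in two cases.
Later, Cook, Ducatez and Guionnet \cite{CDG} obtained a large deviation principle
on the whole line for a wide class of laws whose log-Laplace transform has a
bounded second derivative. They use restricted spherical integrals together with
continuity and coupling arguments. In this article we prove the main theorem of
\cite{AGH} directly. Like that theorem, our result says nothing about the lower
bound in the intermediate range treated in \cite{CDG}.

Let $(\xi_{ij})_{i\le j}$ be independent variables with a symmetric law $\mu$ of
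variance one. Let $X_N$ be the $N\times N$ symmetric matrix with entries
$\xi_{ij}/\sqrt N$ above the diagonal and $\sqrt{2/N}\,\xi_{ii}$ on the diagonal,
and let $\lambda_{X_N}$ be its largest eigenvalue. Set
\[
L(x)=\log\int e^{xy}d\mu(y),\qquad \psi(x)=\frac{L(x)}{x^2},\qquad
A=2\sup_{\R}\psi,\qquad B=2\limsup_{|x|\to\infty}\psi(x),
\]
with $\psi(0)=1/2$. We write $\sigma$ for the semicircle law on $[-2,2]$, and
\[
U(x)=\int\log|x-y|\,d\sigma(y),\qquad
I_{GOE}(x)=\frac12\int_2^x\sqrt{y^2-4}\,dy .
\]

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} below hold. There is a good rate function
$I_\mu$, infinite on $(-\infty,2)$, such that $I_\mu\le I_{GOE}$ on $[2,\infty)$
and $I_\mu(x)\sim x^2/(4A)$ as $x\to\infty$, and such that the set
$\mathcal O_\mu$ of points $x$ at which
\begin{equation}\label{ldp}
\lim_{\delta\to0}\liminf_{N\to\infty}\frac1N\log\Pp(|\lambda_{X_N}-x|\le\delta)
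=\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\Pp(|\lambda_{X_N}-x|\le\delta)
=-I_\mu(x)
\end{equation}
has the following properties.
\begin{enumerate}
\item[(i)] It contains $(-\infty,2]$.
\item[(ii)] If $A<2$, it contains $[2,\sqrt{A-1}+1/\sqrt{A-1}]$, and
$I_\mu=I_{GOE}$ on this interval.
\item[(iii)] If $\psi$ is non-decreasing on $\R_+$, or if $B<A$, it contains a
half-line $[x_\mu,\infty)$. When $B<A$, the value $I_\mu(x)$ depends only on $A$
for large $x$: with $\kappa=1-1/A$,
\begin{equation}\label{explicit}
I_\mu(x)=\frac{x^2}{4A}+\frac14\log\kappa+\frac12U(\sqrt\kappa\,x)-\frac12U(x).
\end{equation}
\end{enumerate}
\end{theorem}

The two cases in (iii) cover those proved in \cite{AGH}. In the case $B<A$, that
paper also requires $\psi$ to have a unique maximizer on $\R_+$, at which
$\psi''<0$. We do not need this.

We keep the general plan of \cite{GH,AGH}, which is to tilt by an integral of
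$e^{N\langle u,X_Nu\rangle/2}$ and to differentiate its annealed free energy. The
form of the free energy, the test vectors in its lower bounds, and the estimates
behind Propositions \ref{bulk} and \ref{increasing} come from \cite{AGH}. A
splitting of $u$ into two parts at a power of $N$ is also used in \cite{CDG}. The
simplification is that we never approximate the integrand. We bound it from above
by a function that factorizes over the small coordinates of $u$, and we remove
these coordinates with one Chernoff bound. An elementary inequality (Lemma
\ref{cross}) then settles the case $B<A$, and one concavity argument (Lemma
\ref{large}) gives differentiability in both cases. The only limit theorems
quoted are Cram\'er's theorem on $\R$ and, for the single point $x=2$, the
convergence of $\lambda_{X_N}$ to $2$.

\subsection{Assumptions}

\begin{assum}\label{A1}
The law $\mu$ is symmetric, has variance one, and satisfies $1<A<\infty$.
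\end{assum}

In particular $\psi$ is even and continuous, and $0\le\psi\le A/2$.

\begin{example}
A compactly supported law has $B=0<A$. For the sparse Gaussian law,
$L(x)=\log(1-p+pe^{x^2/(2p)})$ is a convex function of $x^2$ vanishing at $0$, so
$\psi$ is non-decreasing on $\R_+$ and $A=B=1/p$.
\end{example}

For a symmetric matrix $Y$, let $\lambda_Y$ be its largest eigenvalue, $\|Y\|$
its operator norm and $\hat\mu_Y$ its empirical spectral measure. Fix a distance
$d$ for the weak topology.

\begin{assum}\label{A2}
There is a sequence $\eps_N\to0$ such that
$\frac1N\log\Pp(d(\hat\mu_{X_N},\sigma)>\eps_N)\to-\infty$.
\end{assum}

In \cite{AGH} this is assumed with $\eps_N$ a negative power of $N$.

\subsection{Statement of the results and scheme of the proof}

Throughout, $|u|$ is the Euclidean norm. On a Euclidean space of dimension $n$ we
use the measure $dm(u)=(N/2\pi)^{n/2}du$, so that
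$\int e^{-N\langle u,Mu\rangle/2}dm=(\det M)^{-1/2}$ for $M$ positive definite.
The function $U$ is continuous on $\R$. For $x\ge2$, the Stieltjes transform
$G(x)=\frac12(x-\sqrt{x^2-4})\in(0,1]$ of $\sigma$ satisfies
\begin{equation}\label{GU}
x=G+\frac1G,\qquad U'=G,\qquad U=\frac{G^2}2-\log G\ge0 .
\end{equation}

It is convenient to integrate over a ball instead of a sphere. For $t>0$ let
\[
Z_N(Y,t)=\int_{|u|^2\le t}e^{\frac N2\langle u,Yu\rangle}dm(u),\qquad
J(x,t)=\frac{tx-U(x)}2 .
\]
Let $\V$ be the set of $N\times N$ symmetric matrices with $\|Y\|\le K$ and
$d(\hat\mu_Y,\sigma)\le\eps_N$. The next lemma is a version for the ball of results
of Guionnet and Ma\"ida \cite{GM,Ma}. We prove it in the appendix.

\begin{lemma}\label{quenched}
For fixed $t\ge1$ and $K$, we have $\log Z_N(Y,t)=NJ(\lambda_Y,t)+o(N)$,
uniformly in $Y\in\V$.
\end{lemma}

By independence of the entries, $\E Z_N(X_N,t)=\int_{|u|^2\le t}e^{H_N(u)}dm(u)$,
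where
\begin{equation}\label{H}
H_N(u)=\sum_{i<j}L(\sqrt Nu_iu_j)+\sum_iL(\sqrt{N/2}\,u_i^2)
=\frac N4\sum_{i,j}w_{ij}u_i^2u_j^2 .
\end{equation}
Here $w_{ij}=2\psi(\sqrt Nu_iu_j)$ for $i\ne j$ and
$w_{ii}=2\psi(\sqrt{N/2}\,u_i^2)$. These weights are at most $A$, so
$H_N(u)\le NA|u|^4/4$. Chernoff's bound on a $1/4$-net of the unit sphere with at
most $9^N$ points therefore gives $\Pp(\|X_N\|>K)\le2\cdot9^Ne^{-NK^2/(16A)}$.
With Assumption \ref{A2}, we obtain
\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_{N\to\infty}\frac1N\log\Pp(X_N\notin\V)=-\infty .
\end{equation}

Let $\oF(t)$ and $\uF(t)$ be the upper and lower limits of
$\frac1N\log\E Z_N(X_N,t)$. We write $F(t)$ when they agree. We shall bound them
in terms of two numbers $a$ and $b$, which stand for the squared norms of the
small and of the large coordinates of $u$. Set
\begin{equation}\label{pm}
\begin{aligned}
\Psi_-(a,b)&=\tfrac14(a^2+2ab+Ab^2)+\tfrac12(1+\log a),\\
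\Psi_+(a,b)&=\tfrac14(a^2+2Aab+Ab^2)+\tfrac12(1+\log a),
\end{aligned}
\end{equation}
and let $F_\pm(t)$ be the maximum of $\Psi_\pm$ over $a,b\ge0$ with $a+b=t$.

\begin{proposition}\label{annealed}
For every $t>0$, we have $F_-(t)\le\uF(t)\le\oF(t)\le F_+(t)$.
\end{proposition}

Taking $(a,b)=(t,0)$ and $(a,b)=(1,t-1)$ in $\Psi_-$, we get for $t\ge1$
\begin{equation}\label{rough}
\begin{gathered}
F_-(t)\ge F_0(t):=\frac{t^2}4+\frac{1+\log t}2,\qquad F_-(t)\ge\frac A4(t-1)^2,\\
\text{while}\qquad F_+(t)\le\frac A4t^2+\frac{1+\log t}2 .
\end{gathered}
\end{equation}
Define $I_\mu(x)=\infty$ for $x<2$ and
\[
I_\mu(x)=\max\Big(0,\ \sup_{t\ge1}\{J(x,t)-\oF(t)\}\Big)\qquad\text{for }x\ge2 .
\]

\begin{theorem}\label{upper}
$I_\mu$ is a good rate function, $I_\mu\le I_{GOE}$ on $[2,\infty)$, and
$I_\mu(x)\sim x^2/(4A)$ as $x\to\infty$. For every real $x$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\Pp(|\lambda_{X_N}-x|\le\delta)
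\le-I_\mu(x).
\]
Moreover, $(-\infty,2]\subset\mathcal O_\mu$.
\end{theorem}

\begin{proof}
If $x+\delta<2$, the event $\lambda_{X_N}\le x+\delta$ keeps $\hat\mu_{X_N}$ at a
fixed positive distance from $\sigma$. Assumption \ref{A2} thus gives \eqref{ldp}
for $x<2$. For $x\ge2$ and $t\ge1$, Lemma \ref{quenched} and Markov's inequality
give
\[
\Pp(|\lambda_{X_N}-x|\le\delta,\ X_N\in\V)\le
\exp\Big(-N\inf_{|y-x|\le\delta}J(y,t)+o(N)\Big)\,\E Z_N(X_N,t).
\]
The upper bound follows from \eqref{tight} and the continuity of $J$.

Since $2F_0'(t)=t+1/t$, the function $J(x,\cdot)-F_0$ is maximal on $[1,\infty)$
at $t=1/G(x)$. By \eqref{GU}, its maximum vanishes at $x=2$ and has derivative
$\frac12(1/G-G)=\frac12\sqrt{x^2-4}$ in $x$. Hence
\begin{equation}\label{goe}
\sup_{t\ge1}\{J(x,t)-F_0(t)\}=J\big(x,1/G(x)\big)-F_0\big(1/G(x)\big)=I_{GOE}(x).
\end{equation}
As $\oF\ge F_0$, we get $I_\mu\le I_{GOE}$, and in particular $I_\mu(2)=0$. Since
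$\mu$ is centered with variance one and has a fourth moment, $\lambda_{X_N}\to2$
in probability \cite{BY}. So \eqref{ldp} holds at $x=2$.

Finally, \eqref{rough} gives for $x\ge\max(2,A)$
\[
\frac{x^2}{4A}-O(\log x)\le J(x,x/A)-\oF(x/A)\le I_\mu(x)
\le\sup_t\Big\{\frac{tx}2-\frac A4(t-1)^2\Big\}=\frac{x^2}{4A}+\frac x2 .
\]
On $[2,\infty)$, $I_\mu$ is a supremum of continuous functions. It is therefore
lower semi-continuous, with compact level sets.
\end{proof}

The lower bound holds wherever the free energy has a derivative.

\begin{theorem}\label{lower}
Suppose that $\uF=\oF$ near some $t>1$ and that $F$ is differentiable at $t$. Then
$x=2F'(t)$ belongs to $\mathcal O_\mu$, and $I_\mu(x)=J(x,t)-F(t)$. If this
hypothesis holds for all $t>t_0$, then every large enough $x$ equals $2F'(t)$ for
some $t>t_0$.
\end{theorem}

The next three propositions check this hypothesis. Together with Theorem
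\ref{upper}, they prove Theorem \ref{main}.

\begin{proposition}\label{bulk}
If $A<2$, then $[2,\sqrt{A-1}+1/\sqrt{A-1}]\subset\mathcal O_\mu$, and
$I_\mu=I_{GOE}$ on this interval.
\end{proposition}

\begin{proposition}\label{increasing}
If $\psi$ is non-decreasing on $\R_+$, then $\uF=\oF$ on $(0,\infty)$, and
$\mathcal O_\mu$ contains all large $x$.
\end{proposition}

\begin{proposition}\label{compact}
If $B<A$, then $\uF(t)=\oF(t)=F_-(t)$ for large $t$. All large $x$ belong to
$\mathcal O_\mu$ and satisfy \eqref{explicit}.
\end{proposition}

\subsection*{Organization of the paper}
Theorem \ref{lower} is proved in Section \ref{s:lower}. Section \ref{s:annealed}
contains the estimates on the annealed integral, including Proposition
\ref{annealed}. Propositions \ref{bulk}, \ref{increasing} and \ref{compact} are
proved in Sections \ref{s:bulk}, \ref{s:increasing} and \ref{s:compact}.

\section{A general lower bound}\label{s:lower}

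\begin{proof}[Proof of Theorem \ref{lower}]
This is the argument of the G\"artner--Ellis theorem \cite[Section 2.3]{DZ}. Write
$Z(s)=Z_N(X_N,s)$, $\lambda=\lambda_{X_N}$ and $V=\{X_N\in\V\}$. By the
Cauchy--Schwarz inequality for each $u$, and since $H_N(\sqrt2\,u)\le NA|u|^4$,
\[
\E[Z(t)\one_{V^c}]\le m(|u|^2\le t)\,e^{NAt^2/2}\,\Pp(V^c)^{1/2}.
\]
The first factor is $e^{O(N)}$. By \eqref{tight}, we can fix $K$ so that the
right-hand side is $o(\E Z(t))$.

Let $\delta>0$, and let $h\ne0$ be small. On $V$, Lemma \ref{quenched} gives
$Z(t)=Z(t+h)e^{-Nh\lambda/2+o(N)}$. Therefore
\[
\limsup_{N\to\infty}\frac1N\log\E\big[Z(t)\one_V\one_{h(\lambda-x)\ge|h|\delta}\big]
\le F(t+h)-\frac{hx}2-\frac{|h|\delta}2=F(t)-\frac{|h|\delta}2+o(h).
\]
This is less than $F(t)$ for small $h$ of either sign. Hence for large $N$, by
Lemma \ref{quenched} again,
\[
\frac12\E Z(t)\le\E\big[Z(t)\one_V\one_{|\lambda-x|\le\delta}\big]
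\le\exp\Big(N\sup_{|y-x|\le\delta}J(y,t)+o(N)\Big)\Pp(|\lambda-x|\le\delta).
\]
So the first limit in \eqref{ldp} is at least $F(t)-J(x,t)$. By Theorem
\ref{upper}, this forces $x\ge2$, and the second limit is at most
$-I_\mu(x)\le F(t)-J(x,t)$. All these quantities are therefore equal.

For the last claim, fix $t_1>\max(t_0,1)$ and let $x>2F'(t_1)$. The function
$t\mapsto tx/2-F(t)$ has a positive derivative at $t_1$ and tends to $-\infty$ by
\eqref{rough}. Its maximum on $[t_1,\infty)$ is thus attained at an interior
point, where $2F'(t)=x$.
\end{proof}

\section{Estimates on the annealed integral}\label{s:annealed}

Call a continuous even function $\ell$ \emph{admissible} if
$\ell_-\le\ell\le\ell_+$, where $\ell_-(y)=y^2/2$ and $\ell_+(y)=Ay^2/2$. For such
a function and for $a>0$, $b\ge0$, set
\[
\Lambda_b(\zeta)=\log\int_\R e^{\ell(\sqrt b\,y)-\zeta y^2/2}\frac{dy}{\sqrt{2\pi}},
\qquad
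R_\ell(a,b)=\inf_{\zeta>0}\Big\{\frac{\zeta a}2+\Lambda_b(\zeta)\Big\},
\]
\[
\Psi_\ell(a,b)=\frac{a^2+Ab^2}4+R_\ell(a,b),\qquad
F_\ell(t)=\max_{a+b=t}\Psi_\ell(a,b),
\]
with $\Psi_\ell(0,b)=-\infty$. For $\ell(y)=\gamma y^2/2$, we have
$\Lambda_b(\zeta)=-\frac12\log(\zeta-\gamma b)$ when $\zeta>\gamma b$, and so
$R_\ell(a,b)=\frac12(\gamma ab+1+\log a)$. Thus $\Psi_{\ell_\pm}=\Psi_\pm$, and in
general $\Psi_-\le\Psi_\ell\le\Psi_+$. For $a,b>0$, rescaling $y$ gives
\begin{equation}\label{scale}
R_\ell(a,b)=r(ab)-\tfrac12\log b,\qquad r=R_\ell(\cdot,1).
\end{equation}
The function $r$ is finite, and it is concave as an infimum of affine functions.
It follows that $e^{\Psi_\ell}$ is continuous on $[0,\infty)^2$: use
\eqref{scale} in the interior, and $\Psi_-\le\Psi_\ell\le\Psi_+$ on the boundary.

\subsection{Upper bound}

Fix $t>0$. To each $u$ with $|u|^2\le t$ we attach
\[
S=\{i:|u_i|>N^{-1/3}\},\qquad b=\sum_{i\in S}u_i^2,\qquad a=t-b .
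\]
Then $|S|\le tN^{2/3}$ and $\sum_{j\notin S}u_j^2\le a$. All error terms below are
uniform in $u$. Our upper bounds come from inequalities of the form
\begin{equation}\label{key}
H_N(u)\le\frac N4(a^2+Ab^2)+\sum_{j\notin S}\ell(\sqrt{Nb}\,u_j)+o(N).
\end{equation}

\begin{lemma}\label{chernoff}
Let $\ell$ be admissible and let $T\subset[0,t]$ be compact. If \eqref{key} holds
whenever $b\in T$, then
\[
\limsup_{N\to\infty}\frac1N\log\int_{|u|^2\le t,\ b\in T}e^{H_N(u)}dm(u)
\le\max_{b\in T}\Psi_\ell(t-b,b).
\]
\end{lemma}

\begin{proof}
There are $e^{o(N)}$ possible sets $S$, and for each of them $(u_i)_{i\in S}$
ranges over a set of $m$-measure at most $e^{o(N)}$. So we may fix $S$ and these
coordinates, and hence $a$ and $b$. Let $n=N-|S|$ and $\eps>0$. For large $N$ we
have $Na\le n(a+\eps)$, and then for every $\zeta>0$
\[
\int_{\R^n}\one_{|y|^2\le a}\,e^{\sum_j\ell(\sqrt{Nb}\,y_j)}dm(y)
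\le e^{N\zeta a/2+n\Lambda_b(\zeta)}
\le e^{n(\zeta(a+\eps)/2+\Lambda_b(\zeta))}.
\]
Optimizing over $\zeta$ gives the bound $e^{nR_\ell(a+\eps,b)}$. Since
$R_\ell(a+\eps,b)$ is bounded for $a,b\in[0,t]$, replacing $n$ by $N$ costs a
factor $e^{o(N)}$. The upper limit is therefore at most
$\max_{b\in T}\Psi_\ell(t-b+\eps,b)$. We let $\eps\to0$, using the uniform
continuity of $e^{\Psi_\ell}$ on compact sets.
\end{proof}

If $i,j\notin S$, then $\sqrt N|u_iu_j|\le N^{-1/6}$, so $w_{ij}=1+o(1)$. Using
$w_{ij}\le A$ on $S\times S$, we deduce from \eqref{H} that
\begin{equation}\label{basic}
H_N(u)\le\frac N4(a^2+Ab^2)+\sum_{j\notin S}\sum_{i\in S}L(\sqrt Nu_iu_j)+o(N).
\end{equation}
As $L\le\ell_+$, inequality \eqref{key} always holds with $\ell=\ell_+$. Lemma
\ref{chernoff} gives $\oF\le F_+$, which is the upper bound in Proposition
\ref{annealed}.

\subsection{Lower bound}

Let $a>0$ and $b\ge0$ with $a+b=t$. Let $\rho>0$ and
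$k=\lfloor b\sqrt N/\rho\rfloor$. We restrict the integral to the vectors such
that
\[
1-\frac1N\le\frac{N^{1/4}u_i}{\sqrt\rho}\le1\quad(i\le k),\qquad
|u_j|\le N^{-1/3}\quad(j>k),\qquad
a-\frac1{\sqrt N}\le\sum_{j>k}u_j^2\le a .
\]
They satisfy $|u|^2\le t$ and $\sum_{i\le k}u_i^2=b+o(1)$. The first condition
defines a box of $m$-measure $e^{o(N)}$. The ball of radius $\sqrt a$ in
$\R^{N-k}$ has $m$-measure $e^{N(1+\log a)/2+o(N)}$ by Stirling's formula. A
uniform point of this ball satisfies the other two conditions with probability
tending to one; for the bound on its coordinates, note that their eighth moments
are $O(N^{-4})$.

For such vectors, $w_{ij}=2\psi(\rho)+o(1)$ if $i,j\le k$ are distinct, and
$w_{ij}=1+o(1)$ if $\max(i,j)>k$. The diagonal terms of \eqref{H} contribute
$o(N)$. Hence
\[
\uF(t)\ge\tfrac14\big(a^2+2ab+2\psi(\rho)b^2\big)+\tfrac12(1+\log a).
\]
Taking the supremum over $\rho$, and then over $(a,b)$, gives $\uF\ge F_-$. This
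completes the proof of Proposition \ref{annealed}.

\subsection{Large values of $t$}

\begin{lemma}\label{large}
Let $0<c\le1/8$. There is $t_0$ such that the following holds for $t>t_0$.
\begin{enumerate}
\item[(i)] If $a+b=t$ and $a\ge cb$, then $\Psi_+(a,b)<F_-(t)$.
\item[(ii)] For every admissible $\ell$, the function $F_\ell$ is differentiable
at $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a\ge cb$, then $a\ge ct/2$, and so
\[
\Psi_+(a,b)=\frac{At^2-(A-1)a^2}4+\frac{1+\log a}2
\le\Big(A-\frac{(A-1)c^2}4\Big)\frac{t^2}4+\frac{1+\log t}2 .
\]
Comparing with $F_-(t)\ge A(t-1)^2/4$ proves (i).

Since $\Psi_\ell\le\Psi_+$ and $F_\ell\ge F_-$, part (i) shows that every maximizer
in $F_\ell(t)$ satisfies $0<a<b$. We parametrize such pairs by
$p=ab\in(0,t^2/4)$, so that $b=\frac12(t+\sqrt{t^2-4p})$. By \eqref{scale},
\[
\Psi_\ell(a,b)=r(p)+q(t,p),\qquad
q(t,p)=\frac{t^2-2p}4+\frac{A-1}4b^2-\frac12\log b .
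\]
We have $\partial_pq=-\frac12-\frac12h(b)$, where $h(b)=((A-1)b-1/b)/(2b-t)$. For
$b>t/2$ and $t^2>8/(A-1)$,
\[
(2b-t)^2h'(b)=-(A-1)t+\frac4b-\frac t{b^2}<0 .
\]
As $b$ decreases with $p$, the function $q(t,\cdot)$ is strictly concave. Since $r$
is concave, the maximizer $p_t$ is unique. By compactness and the continuity of
$e^{\Psi_\ell}$, it depends continuously on $t$. We conclude as in Danskin's
theorem \cite{Dan}. For $s$ near $t$,
\[
q(s,p_t)-q(t,p_t)\le F_\ell(s)-F_\ell(t)\le q(s,p_s)-q(t,p_s),
\]
and $q$ is smooth near $(t,p_t)$. Hence $F_\ell'(t)$ exists and equals
$\partial_tq(t,p_t)$.
\end{proof}

\section{Deviations near the bulk}\label{s:bulk}

\begin{proof}[Proof of Proposition \ref{bulk}]
Let $t_A=1/\sqrt{A-1}>1$ and $x_A=t_A+1/t_A$. For $t\le t_A$, the function
\[
a\mapsto\Psi_+(a,t-a)=\tfrac14\big(At^2-(A-1)a^2\big)+\tfrac12(1+\log a)
\]
is increasing on $(0,t]$, so $F_+(t)=F_0(t)$. Proposition \ref{annealed} and
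\eqref{rough} then give $\uF=\oF=F_0$ on $[1,t_A]$. If $x\in[2,x_A]$, then
$t=1/G(x)$ lies in $[1,t_A]$, and \eqref{goe} shows that $I_\mu(x)=I_{GOE}(x)$.
Since $2F_0'(t)=x$, Theorem \ref{lower} gives $(2,x_A)\subset\mathcal O_\mu$. The
lower bound extends to $x_A$ because $I_{GOE}$ is continuous and every
neighborhood of $x_A$ is a neighborhood of points of $(2,x_A)$ arbitrarily close
to $x_A$. The point $2$ is covered by Theorem \ref{upper}.
\end{proof}

\section{Case where $\psi$ is non-decreasing}\label{s:increasing}

\begin{proof}[Proof of Proposition \ref{increasing}]
Here $\psi\ge1/2$ and $\psi(x)\to A/2$ at infinity. In particular $L$ is
admissible, and we take $\ell=L$. By Lemma \ref{large} and Theorem \ref{lower}, it
suffices to show that $\uF=\oF=F_L$.

For $i\in S$ we have $|u_i|\le\sqrt b$. Therefore
\[
\sum_{i\in S}L(\sqrt Nu_iu_j)=Nu_j^2\sum_{i\in S}u_i^2\,\psi(\sqrt Nu_iu_j)
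\le Nbu_j^2\,\psi(\sqrt{Nb}\,u_j)=L(\sqrt{Nb}\,u_j).
\]
So \eqref{basic} implies \eqref{key} with $\ell=L$, and Lemma \ref{chernoff} gives
$\oF\le F_L$.

Conversely, let $a,b>0$ with $a+b<t$, and let $0<\eps<a$ satisfy $a+b+2\eps\le t$.
We restrict the integral to $\sqrt b\le u_1\le\sqrt{b+\eps}$ and
$|\sum_{j\ge2}u_j^2-a|<\eps$. On this set $w_{11}=A+o(1)$ and all $w_{ij}\ge1$.
Since $L$ is even and increasing on $\R_+$,
\[
H_N(u)\ge\frac N4\big((a-\eps)^2+Ab^2\big)+\sum_{j\ge2}L(\sqrt{Nb}\,u_j)+o(N).
\]
Fix $\zeta_0>Ab$, and let $\nu$ be the probability measure with density
$(2\pi)^{-1/2}e^{L(\sqrt b\,z)-\zeta_0z^2/2-\Lambda_b(\zeta_0)}$. In the variables
$z_j=\sqrt Nu_j$, the integral of $\exp\sum_{j\ge2}L(\sqrt{Nb}\,u_j)$ over the
allowed $(u_j)_{j\ge2}$ is at least
\[
e^{(N-1)\Lambda_b(\zeta_0)+N\zeta_0(a-\eps)/2}\;
\nu^{\otimes(N-1)}\Big(\Big|\frac1N\sum_{j\ge2}z_j^2-a\Big|<\eps\Big).
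\]
Cram\'er's theorem \cite[Theorem 2.2.3]{DZ} states that the mean of $n$ independent
copies of a real variable $W$ falls in a given neighborhood of $a$ with
probability at least $e^{-n\Gamma(a)+o(n)}$, where
$\Gamma(a)=\sup_\theta\{\theta a-\log\E e^{\theta W}\}$. For $W=z^2$ under $\nu$,
we have $\log\E e^{\theta W}=\Lambda_b(\zeta_0-2\theta)-\Lambda_b(\zeta_0)$. As
$\Lambda_b=\infty$ on $(-\infty,0]$, this gives
\[
\Gamma(a)=\frac{\zeta_0a}2+\Lambda_b(\zeta_0)-R_L(a,b).
\]
Hence $\uF(t)\ge\frac14((a-\eps)^2+Ab^2)+R_L(a,b)-\zeta_0\eps/2$. Letting
$\eps\to0$, we get $\uF(t)\ge\Psi_L(a,b)$. By the continuity of $e^{\Psi_L}$, we
conclude that $\uF(t)\ge F_L(t)$.
\end{proof}

\section{Case where $B<A$}\label{s:compact}

In \eqref{H}, the weight between a small and a large coordinate can exceed $1$
only when the large one is very large. Such a coordinate, in turn, has weight at
most about $B$ with the coordinates of intermediate size. The next lemma shows
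that the loss exceeds the gain when $a/b$ is small.

\begin{lemma}\label{cross}
Suppose that $B<A$, and let $c=\min\{\frac18,\frac{A-B}{4(A-1)}\}$. Then
\eqref{key} holds with $\ell=\ell_-$ whenever $a\le cb$.
\end{lemma}

\begin{proof}
Split $S$ into three sets $S_1,S_2,S_3$ according to whether
\[
|u_i|\le N^{-2/7},\qquad N^{-2/7}<|u_i|\le N^{-1/5},\qquad\text{or}\qquad
|u_i|>N^{-1/5},
\]
and let $b_k=\sum_{i\in S_k}u_i^2$. The exponents are chosen so that
\begin{itemize}
\item on $S^c\times(S^c\cup S_1\cup S_2)$ and on $S_1\times S_1$, we have
$\sqrt N|u_iu_j|\le N^{-1/30}$, so $w_{ij}=1+o(1)$;
\item on $S_3\times(S_2\cup S_3)$, we have $\sqrt N|u_iu_j|\ge N^{1/70}$, so
$w_{ij}\le B+o(1)$.
\end{itemize}
We use the symmetry of $w_{ij}$ for the pairs in $S\times S^c$, and bound all
remaining weights by $A$. Then \eqref{H} gives
\[
H_N(u)\le\frac N4(a^2+Ab^2)+\frac{Nb}2\sum_{j\notin S}u_j^2+\frac N4\Delta+o(N),
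\]
where
\[
\Delta=2(A-1)ab_3-(A-1)b_1^2-(A-B)b_3(b_2+b_3).
\]
It remains to check that $\Delta\le0$. If $b_1\ge b/2$, then
$2ab_3\le b^2/4\le b_1^2$. Otherwise $b_2+b_3\ge b/2$, and
$2(A-1)a\le(A-B)b/2\le(A-B)(b_2+b_3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
Let $c$ be as in Lemma \ref{cross}, and let $t>t_0$ as in Lemma \ref{large}. Apply
Lemma \ref{chernoff} with $\ell_-$ on the region $a\le cb$, and with $\ell_+$ on
the region $a\ge cb$. Both bounds are at most $F_-(t)$, the second one by Lemma
\ref{large}(i). With Proposition \ref{annealed}, this gives $\uF=\oF=F_-$ on
$(t_0,\infty)$. By Lemma \ref{large}(ii) and Theorem \ref{lower}, every large $x$
belongs to $\mathcal O_\mu$, and $I_\mu(x)=J(x,t)-F_-(t)$ for some $t>t_0$ with
$2F_-'(t)=x$.

To compute this value, let $(a,b)$ be the maximizer in $F_-(t)$, so that $0<a<b$.
The function $(a',b')\mapsto F_-(a'+b')-\Psi_-(a',b')$ is minimal at $(a,b)$.
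Both partial derivatives of $\Psi_-$ therefore equal $x/2$ there, that is,
\[
x=a+b+\frac1a=a+Ab .
\]
Thus $ab=1/(A-1)$ and $x=a+1/(\kappa a)$. Since $\kappa a^2<\kappa ab<1$, this means
that $\sqrt\kappa\,a=G(\sqrt\kappa\,x)$. Substituting $b=(x-a)/A$ and
$\kappa xa=\kappa a^2+1$, we find
\[
I_\mu(x)=\frac{x(a+b)-U(x)}2-\Psi_-(a,b)
=\frac{x^2}{4A}+\frac{\kappa a^2}4-\frac12\log a-\frac12U(x).
\]
By \eqref{GU}, $U(\sqrt\kappa\,x)=\kappa a^2/2-\log(\sqrt\kappa\,a)$, and
\eqref{explicit} follows.
\end{proof}

\section{Appendix: the integral for a fixed matrix}

\begin{proof}[Proof of Lemma \ref{quenched}]
As in \cite{GM}, we compare with a Gaussian integral. By passing to subsequences,
it suffices to consider matrices $Y=Y_N\in\V$ such that $\lambda=\lambda_Y$
converges to some $x$, necessarily with $x\ge2$. Fix $z>x$. For large $N$ the
spectrum of $z-Y$ stays in a compact subset of $(0,\infty)$, so
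\[
\frac1N\log\det(z-Y)\to U(z),\qquad
\frac1N\operatorname{Tr}(z-Y)^{-1}\to G(z)<1 .
\]
On the ball, $\langle u,Yu\rangle\le zt-\langle u,(z-Y)u\rangle$. Hence
$Z_N(Y,t)\le e^{Nzt/2}\det(z-Y)^{-1/2}$.

For the converse, let $v$ be a unit eigenvector for $\lambda$, and write $u=g+sv$
with $g\perp v$. The measure $e^{-N\langle g,(z-Y)g\rangle/2}dm(g)$ on $v^\perp$
has total mass $(z-\lambda)^{1/2}\det(z-Y)^{-1/2}$. After normalization, the mean
of $|g|^2$ is at most $\frac1N\operatorname{Tr}(z-Y)^{-1}$. Fix
$\tau\in(G(z),1)$. By Markov's inequality, the set $\{|g|^2\le\tau\}$ carries a
fraction of the mass that is bounded away from zero. For each such $g$, since
$t\ge1>\tau$, the values $s\ge0$ with $t-1/N\le|u|^2\le t$ form an interval of
length at least $1/(2N\sqrt t)$. For these values,
\[
\langle u,Yu\rangle=\lambda|u|^2-\langle g,(\lambda-Y)g\rangle
\ge\lambda(t-1/N)-\langle g,(z-Y)g\rangle .
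\]
Therefore $Z_N(Y,t)\ge e^{N\lambda t/2+o(N)}\det(z-Y)^{-1/2}$. All limit points of
$\frac1N\log Z_N(Y,t)$ thus lie between $\frac12(tx-U(z))$ and
$\frac12(tz-U(z))$. Letting $z\downarrow x$ ends the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aug} F. Augeri, Large deviations principle for the largest eigenvalue of
Wigner matrices without Gaussian tails, \emph{Electron. J. Probab.} 21 (2016),
no.~32.

\bibitem{AGH} F. Augeri, A. Guionnet, J. Husson, Large deviations for the largest
eigenvalue of sub-Gaussian matrices, \emph{Comm. Math. Phys.} 383 (2021),
997--1050. arXiv:1911.10591.

\bibitem{BY} Z. D. Bai, Y. Q. Yin, Necessary and sufficient conditions for almost
sure convergence of the largest eigenvalue of a Wigner matrix, \emph{Ann. Probab.}
16 (1988), 1729--1741.

\bibitem{BDG} G. Ben Arous, A. Dembo, A. Guionnet, Aging of spherical spin glasses,
\emph{Probab. Theory Related Fields} 120 (2001), 1--67.

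\bibitem{BG} G. Ben Arous, A. Guionnet, Large deviations for Wigner's law and
Voiculescu's non-commutative entropy, \emph{Probab. Theory Related Fields} 108
(1997), 517--542.

\bibitem{BC} C. Bordenave, P. Caputo, A large deviation principle for Wigner
matrices without Gaussian tails, \emph{Ann. Probab.} 42 (2014), 2454--2496.

\bibitem{CDG} N. A. Cook, R. Ducatez, A. Guionnet, Full large deviation principles
for the largest eigenvalue of sub-Gaussian Wigner matrices, arXiv:2302.14823.

\bibitem{Dan} J. M. Danskin, The theory of max-min, with applications, \emph{SIAM
J. Appl. Math.} 14 (1966), 641--664.

\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd ed., Springer, 1998.

\bibitem{FK} Z. F\"uredi, J. Koml\'os, The eigenvalues of random symmetric
matrices, \emph{Combinatorica} 1 (1981), 233--241.

\bibitem{GH} A. Guionnet, J. Husson, Large deviations for the largest eigenvalue of
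Rademacher matrices, \emph{Ann. Probab.} 48 (2020), 1436--1465.

\bibitem{GM} A. Guionnet, M. Ma\"ida, A Fourier view on the $R$-transform and
related asymptotics of spherical integrals, \emph{J. Funct. Anal.} 222 (2005),
435--490.

\bibitem{Ma} M. Ma\"ida, Large deviations for the largest eigenvalue of rank one
deformations of Gaussian ensembles, \emph{Electron. J. Probab.} 12 (2007),
1131--1150.

\bibitem{Wig} E. P. Wigner, On the distribution of the roots of certain symmetric
matrices, \emph{Ann. of Math.} 67 (1958), 325--327.

\end{thebibliography}

\end{document}
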